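# A short proof of the rank theorem for commutators with coprime automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a group $A$ act coprimely on a finite group $G$, and suppose that every set of commutators $[g,a]$ generates an $r$-generator subgroup. Acciarri, Guralnick, Khukhro and Shumyatsky proved that the rank of $[G,A]$ is bounded in terms of $r$. They deduced an analogous theorem for Sylow subgroups of $p$-soluble groups. We give short proofs of both theorems, with bounds polynomial in $r$. The proofs use no theorem of Hall–Higman or Hartley–Isaacs type, and no reduction to nilpotent $G$, soluble $G$ or cyclic $A$.

## 1. Introduction

All groups are finite. We write $d(H)$ for the least number of generators of $H$. The *rank* $\operatorname{rk}(H)$ is the maximum of $d(K)$ over all subgroups $K\le H$. If $A$ acts on $G$, or is a subgroup of $G$, put
$$I_G(A)=\{[g,a]=g^{-1}g^a : g\in G,\ a\in A\}.$$

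**Theorem A.** *There is a polynomial $f$ with the following property. Let $A$ act by automorphisms on $G$, with $(|A|,|G|)=1$. If every subset of $I_G(A)$ generates an $r$-generator subgroup, then $\operatorname{rk}[G,A]\le f(r)$.*

**Theorem B.** *Let $P$ be a Sylow $p$-subgroup of a $p$-soluble group $G$. If every subset of $I_G(P)$ generates an $r$-generator subgroup, then $\operatorname{rk}[G,P]\le (r+1)\bigl(f(r)+4r^2+r\bigr)$.*

### Previous results

Acciarri and Shumyatsky [1] bounded the rank of $[G,A]$ when $|A|=2$. Acciarri, Guralnick and Shumyatsky [2] treated cyclic $A$, with a bound depending also on $|A|$. With unspecified functions of $r$ as bounds, Theorems A and B are Theorems 1.4 and 1.1 of Acciarri, Guralnick, Khukhro and Shumyatsky [3]. Their later papers on $\pi$-soluble groups [4] and Carter subgroups [5] quote and use the coprime theorem of [3]. We know of no other proof of it.

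The proof in [3] treats nilpotent groups, semisimple groups, cyclic $A$ and soluble groups before the general case. It uses:

- the main theorem of [2];
- Theorem 1.2 of [2], which is proved with the characters of $\mathrm{PGL}_2(q)$;
- the Hartley–Isaacs theorem [10];
- a non-modular Hall–Higman type theorem of Khukhro and Moens;
- critical subgroups, bounds for the Fitting height, and the Schur multipliers of the simple groups.

The deduction of the $p$-soluble theorem also uses the Hall–Higman Theorem B and results of Hartley on $p$-length.

### What is new

Our proof needs none of these tools, and it gives polynomial bounds. Its main step is Lemma 4: if $G=[G,A]$ satisfies the hypothesis of Theorem A, then
$$\dim[V,GA]\le c(r)\dim [V,A]$$
for *every* $\mathbb F_p[GA]$-module $V$ with $p\nmid|A|$. This follows from Clifford's theorem, a count of fixed points, and basic facts about simple groups. Theorem A is then proved one prime at a time, by applying the inequality to sections of $O_p(G)$. A calculation with one $2\times2$ matrix replaces the character theory in [2], and an elementary theorem of Kovács replaces Hall–Higman theory in Theorem B.

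No result of [1]–[5] is assumed. Ideas taken from those papers are credited where they occur. Like the original proof, ours depends on the classification of finite simple groups.

## 2. Background and notation

*Bounded* means bounded above by a polynomial in $r$ with absolute coefficients. We write $\operatorname{rk}_p(H)$ for the rank of a Sylow $p$-subgroup of $H$. Both $\operatorname{rk}$ and $\operatorname{rk}_p$ are subadditive in extensions and do not increase on passing to sections.

We use the following standard results.

**(B1) Coprime action** [11, Chapters 3 and 4]. Let $A$ act coprimely on $G$.

- We have $G=C_G(A)[G,A]$ and $[G,A,A]=[G,A]$.
- Every $A$-invariant $q$-subgroup lies in an $A$-invariant Sylow $q$-subgroup $Q$. For any such $Q$, the group $C_Q(A)$ is a Sylow $q$-subgroup of $C_G(A)$.
- If $GA$ acts on a set on which $G$ is transitive, then $C_G(A)$ is transitive on the fixed points of $A$ (Glauberman's lemma).
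- If $G$ is a $p$-group and $A$ centralizes $G/\Phi(G)$, then $A$ centralizes $G$.

**(B2) The generalized Fitting subgroup** [11, Chapter 9]. The group $F^*(G)$ is the central product of $F(G)$ and the components of $G$, and $C_G(F^*(G))\le F(G)$. If $E$ is the product of the components, then $E/Z(E)$ is a direct product of nonabelian simple groups. An automorphism of $E$ that is trivial on $E/Z(E)$ is trivial.

**(B3) Powerful groups** (Lubotzky and Mann [13]; see [7, Theorem 2.9]). If a $p$-group $N$ satisfies $N'\le N^{p^2}$, then $\operatorname{rk}(N)=d(N)$.

**(B4)** (Guralnick [9], Lucchini [14].) We have $\operatorname{rk}(G)\le 1+\max_p\operatorname{rk}_p(G)$.

**(B5) Simple groups** [8]. Let $S$ be a nonabelian simple group. Then $\operatorname{rk}(\operatorname{Out}S)\le5$. (For Lie type, the diagonal, field and graph automorphisms contribute at most $2+1+2$.) If $S$ has a coprime automorphism $a\neq1$, then $S$ is of Lie type and $a$ is conjugate in $\operatorname{Aut}S$ to a field automorphism.

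We also need two elementary bounds, valid for all primes $p$ and $\ell$:
$$\operatorname{rk}_p(\mathrm{Sym}(n))\le n-1,\qquad \operatorname{rk}_p(\mathrm{GL}_n(\ell))\le n^2. \tag{1}$$
The first bound, and the second for $p=\ell$, follow from the orders of the Sylow subgroups. For $p\ne\ell$, a $p$-subgroup of $\mathrm{GL}_n(\ell)$ is monomial over $\overline{\mathbb F}_\ell$, so its rank is at most $n+(n-1)\le n^2$.

### Standing hypothesis

By (B1), it suffices to prove Theorem A when $G=[G,A]$. **In Sections 3, 4 and 6 we assume the hypothesis of Theorem A and that $G=[G,A]$.** These assumptions pass to quotients of $G$ by $A$-invariant normal subgroups. They imply that $d(G)\le r$ and that the semidirect product $\Gamma=GA$ is generated by the conjugates of $A$.

Whenever a group $X=\langle X_1,\dots,X_k\rangle$ acts on a group $V$, we have
$$[V,X]=[V,X_1]\cdots[V,X_k]. \tag{2}$$
Apply this to the conjugates of $A$ and use (B1). If $\Gamma$ acts on $V$ and $(|V|,|A|)=1$, we obtain
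$$[V,\Gamma,\Gamma]=[V,\Gamma]. \tag{3}$$

Call $L\le G$ *small* if it lies in a subgroup generated by boundedly many $\Gamma$-conjugates of elements of $I_G(A)$. Since $[g,a]\in\langle A^g,A\rangle$, formula (2) gives, for small $L$ and every $\Gamma$-module $V$,
$$\dim[V,L]\le b\dim[V,A]\quad\text{with $b$ bounded.} \tag{4}$$

## 3. Fixed points and simple factors

The first lemma rests on a well-known divisibility property of coprime actions.

**Lemma 1.** *If $\Gamma$ acts transitively on a set $\Omega$ with $|\Omega|>1$, then $A$ fixes at most half of the points.*

*Proof.* We may assume that $A$ fixes a point. Its stabilizer is $HA$ for some $A$-invariant $H\le G$, and $G$ is transitive. By Glauberman's lemma, $A$ has exactly $m=|C_G(A):C_H(A)|$ fixed points. Hence
$$\frac{|\Omega|}{m}=\frac{|G:C_G(A)|}{|H:C_H(A)|}.$$
For a prime $q$, choose $A$-invariant Sylow $q$-subgroups $R\le Q$ of $H$ and $G$. The $q$-part of the fraction is $|Q:C_Q(A)|\big/|R:R\cap C_Q(A)|$, which is at least $1$. So $m$ divides $|\Omega|$. Finally $m\ne|\Omega|$, because the conjugates of $A$ generate $\Gamma$. ∎

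**Lemma 2.** *Let $a\ne1$ be a coprime automorphism of a nonabelian simple group $S$. Suppose that $d([U,a])\le r$ for every $a$-invariant subgroup $U$. Then:*

1. *$\operatorname{rk}_p(S)$ is bounded for every prime $p$;*
2. *$S$ is generated by boundedly many conjugates of some commutator $[u,a]$, $u\in S$;*
3. *some commutator $[h,a]$, $h\in S$, has order divisible by $2$ or $3$.*

*Proof.* By (B5), we may assume that $S$ is of Lie type and $a$ is a field automorphism. We use the standard description of these groups [6, Chapters 4, 5 and 13]. The group $S$ is an adjoint Chevalley group of Lie rank $n$ over a field $K$ of order $\ell^e$, with $\ell$ prime, or a twisted subgroup of such a group. It acts faithfully on a Lie algebra of dimension at most $4n^2$ over $K$. Thus
$$S\le\mathrm{GL}_m(\ell),\qquad m=4n^2e .$$

Let $K_0$ be the subfield of $K$ with $[K:K_0]=2$ for types ${}^2A_n,{}^2D_n,{}^2E_6$, and with $[K:K_0]=3$ for type ${}^3D_4$. Otherwise let $K_0=K$. The degree $[K:K_0]$ divides $|S|$, so it is prime to $|a|$. Hence $a$ acts nontrivially on $K_0$.

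Let $U$ be the standard Sylow $\ell$-subgroup of $S$, which is $a$-invariant. Choose one simple root from each orbit of the diagram symmetry defining $S$. Reading off the coefficients of these roots gives an $a$-equivariant epimorphism
$$U\to K_1\oplus\dots\oplus K_j,\qquad j\ge n/3,\quad K_i\in\{K,K_0\}.$$
The fixed points of $a$ in $K_i$ form a proper subfield, so $[K_i,a]$ has $\mathbb F_\ell$-dimension at least $\frac12\dim K_i\ge e/6$. Therefore $ne\le18r$, and $m$ is bounded. Assertion 1 now follows from the bounds (1).

Choose a commutator $x=[u,a]\ne1$ with $u\in U$. Every proper subgroup $H<S$ omits some conjugate $y$ of $x$. Since $y$ is an $\ell$-element, $|\langle H,y\rangle:H|\ge\ell$. As $|S|\le\ell^{m^2}$, at most $m^2$ conjugates of $x$ are needed to generate $S$. This proves assertion 2.

If $\ell\le3$, the same $x$ proves assertion 3, so let $\ell\ge5$. The elements of $S$ in the root subgroups of the highest root and its negative generate a copy of $\mathrm{SL}_2(K_0)$ or $\mathrm{PSL}_2(K_0)$. This subgroup is $a$-invariant, and $a$ acts nontrivially on its simple quotient. So we may assume that $S=\mathrm{PSL}_2(K_0)$ and that $a$ is induced by a field automorphism $t\mapsto\bar t$, necessarily of odd order.

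The additive map $t\mapsto t+\bar t$ of $K_0$ is then injective, hence bijective. Choose $s\neq\bar s$, and then $t$ with $t+\bar t=2s\bar s$. Put
$$g=\begin{pmatrix}1&s\\ s&t\end{pmatrix}.$$
This matrix is invertible, since $t=s^2$ would give $(s-\bar s)^2=0$. Moreover
$$\operatorname{tr}(g^{-1}\bar g)=\frac{t+\bar t-2s\bar s}{\det g}=0.$$
So $[g,a]$ is an involution in $\mathrm{PGL}_2(K_0)$. In that group, (B1) lets us write $g=zh$ with $z$ fixed by $a$ and $h\in S$. Then $[h,a]=[g,a]$ has order $2$. ∎

In the next lemma, the treatment of factors moved by $A$ is adapted from [3, Lemmas 3.8 and 3.9]; compare also [4, §3].

**Lemma 3.** *Let $N\le G$ be a normal subgroup of $\Gamma$ that is a direct product of nonabelian simple groups. Then each simple factor is small, and $\operatorname{rk}_p(\operatorname{Aut}N)$ is bounded for every prime $p$.*

*Proof.* Call a factor *active* if $A$ does not centralize it. In each $\Gamma$-orbit of factors, at least half are active. For orbits of length greater than $1$ this follows from Lemma 1. A factor normal in $\Gamma$ is active because the conjugates of $A$ generate $\Gamma$.

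*Each factor $S$ is small and has bounded $\operatorname{rk}_p$.* After conjugating $S$, we may assume that some $a\in A$ does not centralize it. If $S^a=S$, apply Lemma 2.

Suppose that $S^a\neq S$. For $H\le S$, the commutators $h^{-1}h^a$ with $h\in H$ generate a subgroup of $S\times S^a$ that projects onto $H$. So $\operatorname{rk}(S)\le r$. In particular, some $r$ commutators generate a subgroup $X\le S\times S^a$ that projects onto $S$. Take $1\ne y\in S$. The group $S\cap\langle X,X^y\rangle$ is normalized by $X$, so it is normal in $S$. It contains the elements $[x,y]$ for $x\in X$, and these are not all trivial. Hence $S\le\langle X,X^y\rangle$, and $S$ is small.

*There are at most $8r$ factors.* Let $k$ be the number of active factors. For each $A$-orbit of $j\ge2$ factors, take an involution $t$ in one of them, and take elements $a_2,\dots,a_j\in A$ carrying that factor to the others. The commutators $[t,a_i]$ generate an elementary abelian $2$-group of rank $j-1\ge j/2$. In each $A$-invariant active factor, Lemma 2 provides a commutator of order divisible by $2$ or $3$.

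Together these commutators generate an abelian group $B$ with $\operatorname{rk}_2(B)+\operatorname{rk}_3(B)\ge k/2$. Since $d(B)\le r$, we get $k\le4r$. The total number of factors is at most $2k\le 8r$.

Thus $\operatorname{Aut}N$ is an extension of a direct product of at most $8r$ groups $\operatorname{Aut}S$ by a subgroup of $\mathrm{Sym}(8r)$. Now apply (B5) and (1). ∎

## 4. The key inequality

**Lemma 4.** *There is a bounded integer $c$ such that*
$$\dim[V,\Gamma]\le c\,\dim[V,A]$$
*for every prime $p\nmid|A|$ and every finite $\mathbb F_p\Gamma$-module $V$.*

*Proof.* **Step 1.** *If $W$ is a nontrivial irreducible $\mathbb F_p\Gamma$-module, then $\dim W\le c_0\dim[W,A]$ with $c_0$ bounded.*

Factoring out $C_G(W)$, we may assume that $G$ is faithful on $W$. If $G=1$, then $W=[W,A]$, so let $G\ne1$. By Clifford's theorem, $\Gamma$ transitively permutes the homogeneous components $W_1,\dots,W_n$ of $W$ as an $F^*(G)$-module.

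Suppose that $n>1$. By Lemma 1, $A$ has at most $3n/4$ orbits on the $W_i$. A vector fixed by $A$ is determined by its projections to one $W_i$ from each orbit. So $\dim C_W(A)\le\frac34\dim W$. Since $W=C_W(A)\oplus[W,A]$, we obtain $\dim W\le4\dim[W,A]$.

Suppose that $n=1$. Then $W$ is a sum of isomorphic, hence faithful, irreducible $F^*(G)$-modules. Therefore $W=[W,L]$ for every nontrivial normal subgroup $L$ of $F^*(G)$. By (4), it suffices to find one such $L$ that is small.

- Suppose that $G$ has a component $L$, and let $E$ be the product of all the components. Lemma 3, applied in $G/Z(E)$, gives a small subgroup $X$ with $L\le XZ(E)$. Then $L\le (X\cap E)Z(E)$, and so $L=L'\le X$.
- Otherwise $F^*(G)=F(G)$. If $A$ centralized $F(G)$, then so would $\Gamma$. By (B2) this would give $G=F(G)$, and hence $G=[G,A]=1$. So $L=[O_q(G),A]\ne1$ for some prime $q$. This subgroup is normal in $F(G)$. By the hypothesis and the Burnside basis theorem, it is generated by $r$ elements of $I_G(A)$.

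**Step 2.** We prove the lemma with $c=(r+1)c_0$ by induction on $\dim V$. By (3), we may assume that $V=[V,\Gamma]\ne0$. Let $U$ be a maximal submodule. Then $W=V/U$ is irreducible and nontrivial.

Put $\bar V=V/[U,\Gamma]$ and write $G=\langle g_1,\dots,g_r\rangle$. By (2),
$$\bar V=[\bar V,A]+[\bar V,g_1]+\dots+[\bar V,g_r].$$
The group $\Gamma$ centralizes the image of $U$, whose codimension in $\bar V$ is $\dim W$. So each of these $r+1$ summands has dimension at most $\dim W$; for the first we use $\bar V=C_{\bar V}(A)\oplus[\bar V,A]$. By Step 1, $\dim\bar V\le c\dim[W,A]$. Applying induction to $U$, and then Maschke's theorem to $A$, we get
$$\dim V=\dim\bar V+\dim[U,\Gamma]\le c\dim[W,A]+c\dim[U,A]=c\dim[V,A].\qquad∎$$

## 5. A lemma on $p$-groups

The idea of finding a powerful subgroup far down the lower central series is also used in [2], [3] and [5, Lemma 3.2]. Part (b) below is a form of a theorem of Lubotzky and Mann [13]. Write $\gamma_k=\gamma_k(P)$ for the terms of the lower central series.

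**Lemma 5.** *Let $P$ be a $p$-group.*

(a) *Suppose that for every $k\ge1$ there is an $s$-generator subgroup $M_k$ with $\gamma_{k+1}\le M_k\le\gamma_k$. Then $\operatorname{rk}(M_1)\le4s^2$.*

(b) *If $\operatorname{rk}(P/Z(P))\le t$, then $\operatorname{rk}(P')\le16t^4$.*

*Proof.* (a) The $M_k$ form a descending chain of normal subgroups of $P$. The group $M_1/M_2$ has class at most $2$, so its rank is at most $s+\binom s2\le s^2$. For $k\ge2$ we have $M_k'\le\gamma_{2k}\le M_{k+1}$, so $M_k/M_{k+1}$ is abelian of rank at most $s$.

Now let $k=2s+2$ and $N=M_k$. The above gives $\operatorname{rk}(M_1/N)\le3s^2$. Since $|N:N'N^{p^2}|\le p^{2s}$, we have
$$\gamma_{2k-1}=\gamma_{k+1+2s}\le[N,\underbrace{P,\dots,P}_{2s}]\le N'N^{p^2}\le\gamma_{2k}N^{p^2}.$$
As $P/N^{p^2}$ is nilpotent, this forces $\gamma_{2k-1}\le N^{p^2}$. Hence $N'\le N^{p^2}$, and $\operatorname{rk}(N)\le s$ by (B3).

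(b) Let $k\ge2$. Modulo central elements, each of $P$, $\gamma_{k-1}$ and $\gamma_k$ is generated by $t$ elements. By bilinearity, $\gamma_k/\gamma_{k+1}$ is generated by $t^2$ commutators. So is $\gamma_{k+1}/\gamma_k'=[\gamma_k/\gamma_k',P]$, by (2) applied to the abelian group $\gamma_k/\gamma_k'$. Thus $d(\gamma_k)=d(\gamma_k/\gamma_k')\le2t^2$. Apply (a) with $M_k=\gamma_{k+1}$. ∎

## 6. Proof of Theorem A

By (B4), it suffices to bound $\operatorname{rk}_p(G)$ for each prime $p$ dividing $|G|$. Factoring out $O_{p'}(G)$, we may assume that $F=F(G)$ is a $p$-group. Put $M=[F,\Gamma]$. We bound $\operatorname{rk}_p$ for $M$, $G/F$ and $F/M$ in turn.

**The subgroup $M$.** Let $M_k=[\gamma_k(F),\Gamma]$. Then $M_1=M$ and $\gamma_{k+1}(F)\le M_k\le\gamma_k(F)$. The module $V=M_k/\Phi(M_k)$ satisfies $V=[V,\Gamma]$ by (3), and $\dim[V,A]\le r$ by hypothesis. Lemma 4 gives $d(M_k)\le cr$ for all $k$. By Lemma 5(a), $M$ has bounded rank.

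**The quotient $G/F$.** Let $E$ be the product of the components of $G$, and let $K$ be the kernel of the natural map
$$G\to\mathrm{GL}(M/\Phi(M))\times\operatorname{Aut}(E/Z(E)).$$
We have $d(M)\le cr$. So (1), together with Lemma 3 applied in $G/Z(E)$, shows that $\operatorname{rk}_p(G/K)$ is bounded.

A $p'$-element of $K$ centralizes $M$ and $F/M$, and hence $F$, by (B1). By (B2) it also centralizes $E$. It therefore lies in $C_G(F^*(G))\le F$ and is trivial. So $K$ is a normal $p$-subgroup, whence $K\le F$. Thus $\operatorname{rk}_p(G/F)$ is bounded.

**The section $F/M$.** The group $Z=F/M$ is central in $H=G/M$. Let $P$ be a Sylow $p$-subgroup of $H$. We have just bounded the rank of $P/Z$, so $P'$ has bounded rank by Lemma 5(b).

The transfer $H\to P/P'$ is trivial on $H'$ and sends $z\in Z$ to $z^{|H:P|}P'$. Hence $Z\cap H'\le P'$. Also $Z/(Z\cap H')$ embeds in the $r$-generator abelian group $H/H'$. So $Z$ has bounded rank, and Theorem A follows. ∎

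## 7. Proof of Theorem B

We use Kovács's theorem [12, Theorem 1]: *a $p$-soluble group with a $d$-generator Sylow $p$-subgroup has $p$-length at most $d$.* The use of the focal subgroup below comes from [3, Lemma 6.1], and the induction is a variant of the one in [3, §4].

By the focal subgroup theorem [11, Chapter 5], $P\cap G'$ is generated by the elements $x^{-1}x^g=[g,x]^{-1}$ with $x,x^g\in P$. Hence $d(P\cap G')\le r$. So $G'$ has $p$-length at most $r$, and the $p$-length $l$ of $G$ is at most $r+1$.

Each $\gamma_{k+1}(P)$ with $k\ge1$ is also generated by a subset of $I_G(P)$. Lemma 5(a) gives $\operatorname{rk}(P')\le4r^2$. Since $(P\cap G')/P'$ is an $r$-generator abelian group,
$$\operatorname{rk}_p(G')\le4r^2+r. \tag{5}$$

The hypothesis passes to quotients of $G$. We show by induction on $l$ that
$$\operatorname{rk}[G,P]\le l\,\bigl(f(r)+4r^2+r\bigr).$$
This is trivial for $l=0$, so let $l\ge1$. Put
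$$N=O_{p'}(G),\qquad Q=P\cap O_{p',p}(G),\qquad K=[G,Q].$$
By the Frattini argument, $G=N\,N_G(Q)$. Hence $[N,Q]$ is normal in $G$, and the image of $Q$ is normal in $G/[N,Q]$. It follows that $K/[N,Q]$ is a $p$-group, and it is a section of $G'$. By Theorem A, $\operatorname{rk}[N,Q]\le f(r)$. Together with (5), this gives
$$\operatorname{rk}(K)\le f(r)+4r^2+r.$$

If $l=1$, then $Q=P$ and we are done. If $l>1$, the image of $O_{p',p,p'}(G)$ in $G/K$ has a central Sylow $p$-subgroup, so it has a normal $p$-complement. Therefore $G/K$ has $p$-length at most $l-1$, and the induction hypothesis bounds the rank of $[G,P]/K$ as required. ∎

## 8. Two remarks

**The derived subgroup.** The proof of (5) does not use $p$-solubility. So if $G$ is any finite group and the condition on $I_G(P)$ holds for every Sylow subgroup $P$, then (B4) gives $\operatorname{rk}(G')\le4r^2+r+1$. This is [3, Theorem 1.3] with an explicit bound.

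**The size of $f$.** We have not tried to minimize the degree of $f$, but it must be at least $2$. Let $p$ be odd and $V=\mathbb F_p^r$. Give $G=V\times\Lambda^2V$ the product
$$(v,z)(w,z')=(v+w,\ z+z'+v\wedge w),$$
and let $A$ be generated by the automorphism $(v,z)\mapsto(-v,z)$. Then $I_G(A)=V\times\{0\}$. The subgroup generated by a subset of $I_G(A)$ depends only on the linear span of that subset, so it is $r$-generated. On the other hand, $[G,A]=G$ has rank at least $\binom r2$.

## References

[1] C. Acciarri, P. Shumyatsky, *On the rank of a finite group of odd order with an involutory automorphism*, Monatsh. Math. 194 (2021), 461–469.

[2] C. Acciarri, R. M. Guralnick, P. Shumyatsky, *Coprime automorphisms of finite groups*, Trans. Amer. Math. Soc. 375 (2022); arXiv:2108.00919.

[3] C. Acciarri, R. M. Guralnick, E. Khukhro, P. Shumyatsky, *Rank type conditions on commutators in finite groups*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2026), doi:10.2422/2036-2145.202501_002; arXiv:2404.14599.

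[4] C. Acciarri, R. M. Guralnick, E. Khukhro, P. Shumyatsky, *Local–global generation property of commutators in finite $\pi$-soluble groups*, J. Algebra 692 (2026), 519–549; arXiv:2505.03017.

[5] C. Acciarri, R. M. Guralnick, E. Khukhro, P. Shumyatsky, *Rank properties of commutators in finite groups*, arXiv:2609.28309.

[6] R. W. Carter, *Simple Groups of Lie Type*, Wiley, 1972.

[7] J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, *Analytic Pro-$p$ Groups*, 2nd ed., Cambridge University Press, 1999.

[8] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, American Mathematical Society, 1998.

[9] R. M. Guralnick, *On the number of generators of a finite group*, Arch. Math. 53 (1989), 521–523.

[10] B. Hartley, I. M. Isaacs, *On characters and fixed points of coprime operator groups*, J. Algebra 131 (1990), 342–358.

[11] I. M. Isaacs, *Finite Group Theory*, American Mathematical Society, 2008.

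[12] L. G. Kovács, *On finite soluble groups*, Math. Z. 103 (1968), 37–39.

[13] A. Lubotzky, A. Mann, *Powerful $p$-groups. I. Finite groups*, J. Algebra 105 (1987), 484–505.

[14] A. Lucchini, *A bound on the number of generators of a finite group*, Arch. Math. 53 (1989), 313–317.
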